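\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf b}
\newcommand{\Om}{\Omega}
\newcommand{\s}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Regularity of films with dislocations]{A short proof of regularity for epitaxially strained films with dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

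\begin{abstract}
We give a short proof of the theorem of Fonseca, Fusco, Leoni and Morini on the regularity of equilibrium profiles of strained films with dislocations. It uses neither the interior ball condition nor the theory of corner singularities, and it improves $C^{1,\alpha}$, $\alpha<1/2$, to $C^{1,1}$.
\end{abstract}

\maketitle

\section{Introduction}

A thin crystalline film grown on a substrate with a different lattice spacing stores elastic energy. It can shed part of this energy by corrugating its free surface \cite{AT}, or by taking in dislocations. Corrugation may go as far as the formation of cusps and cracks, and one wants to know that an equilibrium profile has no other singularities.

For films without dislocations the variational problem was set up in \cite{BC}. Its regularity theory was developed in \cite{FFLM1,DF,FM,DP}, following a scheme that originates in \cite{CL}. Dislocations were brought into the model by Fonseca, Fusco, Leoni and Morini \cite{FFLM}; see \cite{AGZ} for the scaling of the resulting energy.

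In that model the film occupies the region $\Om_h$ between a rigid substrate $\{y<0\}$ and an $\ell$-periodic profile $h$, which has extended graph $\Gamma_h$ and vertical cracks $\Sigma_h$. It contains $k\ge0$ dislocations with prescribed Burgers vectors $\bu_i$ and free centers $z_i$, described by the periodic extension $\s$ of $\sum_i\bu_i\delta_{z_i}$. The \emph{cores} $B_{r_0}(z_i)$ must lie in the film. The strain field $H$ satisfies $\curl H=\s*\varrho_{r_0}$, where $\varrho_{r_0}$ is a mollifier, and the mismatch condition $H\be_1=e_0\be_1$ on $\{y=0\}$. With all quantities computed over one period, equilibria solve
\begin{equation}\label{min}
\min\Bigl\{\int_{\Om_h}\Bigl[\mu|H_{sym}|^2+\frac\lambda2(\tr H)^2\Bigr]dz+\gamma\mathcal H^1(\Gamma_h)+2\gamma\mathcal H^1(\Sigma_h):\ |\Om_h|=d\Bigr\}.
\end{equation}
Minimizers exist by the direct method \cite[Theorem 2.4]{FFLM}. Our purpose is to give a simpler proof of the main result of \cite{FFLM}, its Theorems 1.2 and 2.15.

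\begin{theorem}\label{th:intro}
Let $(h,\s,H)$ solve \eqref{min}, where either $d\ge2r_0\ell$, or $k=0$ and $d>0$. Then $h$ has finitely many cusps and vertical cracks in a period. Away from them $\Gamma_h$ is of class $C^1$, and it is locally of class $C^{1,1}$ where, in addition, it does not touch the substrate.
\end{theorem}

The full statement, which includes analyticity off the cores, is Theorem~\ref{th:reg}. The two cases above are the ones treated in \cite{FFLM}, where $C^{1,\alpha}$ regularity is obtained for $\alpha<1/2$. The remaining case, $k\ge1$ and $d<2r_0\ell$, is regarded there as empty. It is not empty, and the conclusion can fail in it (Remark~\ref{rm:sharp}). Theorem~\ref{th:reg} covers this case too, except when the film has only just enough volume to cover its cores.

The proof in \cite{FFLM}, the only one we know of, first replaces the volume constraint by a penalization, through a long case analysis of the contacts between the cores and the profile. It then proves an interior ball condition and applies the structure lemmas of \cite{CL}. Corners are excluded by means of the singular expansions of \cite{Gr,Ni} and the blow-up arguments of \cite{FFLM1,DF}. A second decay estimate from \cite{FFLM1} gives $C^{1,\alpha}$, and analyticity is taken from \cite{KLM}. We use none of these results. Our argument rests on four observations.
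\begin{enumerate}
\item The condition that the cores lie in the film is convex in the profile and the heights of the centers. Excess volume can therefore be removed by one convex combination.
\item If $(x(s),y(s))$ is the arclength parametrization of the profile, cracks included, then a first variation shows that $y'+\kappa_0x$ is nondecreasing for some constant $\kappa_0$. This gives all the geometric information we need.
\item Above the substrate, one weighted inequality for the Airy stress function leads directly from Lipschitz to $C^{1,\alpha}$. No separate study of corners is required.
\item A vertical translation shows that the strain is square integrable along the substrate. This forces the contact angle to vanish.
\end{enumerate}
The only outside tools are Korn's inequality, classical elliptic regularity and Campanato's criterion.

Several ingredients are borrowed. The lifting of the film and the explicit primitive of $\s*\varrho_{r_0}$ come from \cite{FFLM}, and the comparison with chords from \cite{FFLM1,FM}. Lemma~\ref{lm:cores} is a variant of \cite[Lemma 6.5]{FM}. Decay estimates for clamped biharmonic functions in rough planar domains go back to Kondrat'ev, Oleinik and their coauthors, see \cite{KKLO}, and the Airy function is used to bound the energy near a crack tip in \cite{BCL}. We prove the estimate we need by Maz'ya's method of weighted positivity (see \cite{MM}). The quadratic form that appears is also the one behind the monotonicity formula of Labourie, Lemenant and Nahon \cite{LLN}. The use of translations together with minimality follows Savar\'e \cite{Sa}. Proving analyticity through a complex differential equation is an idea of Lewy \cite{Le}; see \cite{Ma} for free surfaces with surface tension.

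In \cite[Theorem 2.18]{FFLM} the regularity theory is applied to show that dislocations settle on the substrate. In the last subsection we note that this needs no regularity at all.

\begin{theorem}\label{th:bottom}
Let $d\ge2r_0\ell$ and $e_0\,\bu_j\cdot\be_1>0$ for all $j$. There is a constant $C_0$, independent of $e_0$ and $\gamma$, such that if $|e_0|>C_0$ and $\gamma>C_0e_0^2$, then in every solution of \eqref{min} all the centers have height $r_0$.
\end{theorem}

\section{Equilibrium profiles of films with dislocations}

\subsection{Setting of the problem}

Periodic means $\ell$-periodic in $x$, and local modifications are tacitly repeated in every period. Let $\PP$ be the set of periodic lower semicontinuous functions $g:\R\to\R$ with finite pointwise variation on a period. For $g\in\PP$ let $g^+(x)$ and $g^-(x)$ be the larger and the smaller of the limits $g(x\pm)$, and put
\begin{gather*}
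U_g:=\{y<g(x)\},\qquad \Om_g:=U_g\cap\{0\le x<\ell,\ y>0\},\\
\Gamma_g:=\{g^-(x)\le y\le g^+(x)\},\qquad
\Sigma_g:=\{g(x)<g^-(x),\ g(x)\le y\le g^-(x)\}.
\end{gather*}
The set $\Sigma_{g,c}$ of \emph{cusps} consists of the points $(x,g(x))$ with $g(x)=g^-(x)$ and one-sided derivatives $g'_\pm(x)=\pm\infty$. We write $L(g)$ for $\mathcal H^1(\Gamma_g)+2\mathcal H^1(\Sigma_g)$, computed over one period. Equivalently, $L(g)$ is the supremum of the lengths of the polygons with vertices $(a_j,g(a_j))$, $0=a_0<\dots<a_n=\ell$. In particular $L$ is convex.

A \emph{monotone curve} is a Lipschitz map $(x,y):\R\to\R^2$, with $x$ nondecreasing, which advances by $\ell\be_1$ over each period of its parameter. Its \emph{profile} $g(a):=\min\{y(s):x(s)=a\}$ belongs to $\PP$ and, integrating over one period,
\begin{equation}\label{curve}
L(g)\le\int\sqrt{x'^2+y'^2}\,ds,\qquad \int_0^\ell g\,dx=\int yx'\,ds .
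\end{equation}
Conversely, each $g\in\PP$ is the profile of a unit speed monotone curve $c_g$ of period $L(g)$, which at each discontinuity $a$ runs vertically from $g(a-)$ down to $g(a)$ and then up to $g(a+)$. The image of $c_g$ is $\pa U_g=\Gamma_g\cup\Sigma_g$, and only points of $\Sigma_g$ are visited twice.

Fix $r_0\in(0,\ell/2)$ and a standard mollifier $\varrho_{r_0}\in C_c^\infty(B_{r_0}(0))$. For $z=(a,b)$ let $\psi_z$ be the periodic function equal to $b+\sqrt{r_0^2-(x-a)^2}$ for $|x-a|<r_0$, and to $0$ on the rest of the period. The cores with centers $z_i=(x_i,y_i)$ lie in the film of profile $h\ge0$ if and only if
\begin{equation}\label{adm}
y_i\ge r_0\ \text{ for all }i,\qquad h\ge\psi_\s:=\max\{0,\psi_{z_1},\dots,\psi_{z_k}\}.
\end{equation}
Let $\psi_*\le\psi_\s$ be the function obtained in the same way from the centers $(x_i,r_0)$.

We assume $\mu>0$ and $\lambda+\mu>0$, and set $\C M:=2\mu M_{sym}+\lambda(\tr M)I$ and $W(M):=\frac12\C M:M$. Thus $W(M)$ is comparable to $|M_{sym}|^2$. We write $E(u):=(\nabla u)_{sym}$. Define
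\[
H_0:=e_0\operatorname{diag}\Bigl(1,\frac{-\lambda}{2\mu+\lambda}\Bigr),\qquad
G_\s(x,y):=H_0-\Bigl(\int_{-\infty}^y(\s*\varrho_{r_0})(x,t)\,dt\Bigr)\otimes\be_1 .
\]
The field $G_\s$ is smooth, bounded and periodic, and depends on the centers in a Lipschitz way for the uniform norm. It equals $H_0$ for $y\le0$, and $\curl G_\s=\s*\varrho_{r_0}$. The two conditions on a periodic strain field $H$ mean that $H$, extended by $H_0$ to $\{y<0\}$, lies in $L^2_{loc}(U_h)$ and has curl $\s*\varrho_{r_0}$ in $U_h$. Since $U_h$ is simply connected, the strain fields of finite energy are exactly the fields $H=\nabla u+G_\s$ with
\[
u\in V_h:=\{u\in H^1_{loc}(U_h;\R^2):\ u\text{ periodic},\ u=0\text{ for }y<0,\ E(u)\in L^2(\Om_h)\}.
\]
We call $(h,\s,u)$ \emph{admissible} if $h\in\PP$, \eqref{adm} holds and $u\in V_h$. Its energy is
\[
F(h,\s,u):=\E(h,\s,u)+\gamma L(h),\qquad \E(h,\s,u):=\int_{\Om_h}W(\nabla u+G_\s)\,dz .
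\]

From now on $(h,\s,u)$ is a solution of \eqref{min}. We abbreviate $U:=U_h$, $G:=G_\s$, $H:=\nabla u+G$ and $c=(x,y):=c_h$, and we set
\[
\Phi(z,r):=\int_{U\cap B_r(z)}|E(u)|^2 .
\]
Minimality with respect to $u$ gives
\begin{equation}\label{weak}
\int_{\Om_h}\C H:E(\vphi)\,dz=0\qquad\text{for all }\vphi\in V_h .
\end{equation}
We shall use the following classical facts.
\begin{itemize}
\item[(K)] \emph{Korn's inequality} holds on bounded Lipschitz domains. If the domain is star-shaped with respect to a disc, the constant depends only on the ratio of their diameters \cite[Chapter I]{OSY}. Suppose that near a point $z_0$ the set $U$ is the region on one side of a Lipschitz graph. Subtract a rigid motion from $u$, reflect across the graph, and add the rigid motion back. For $z\in\pa U$ near $z_0$ and small $r$ this gives $v\in H^1(B_{2r}(z);\R^2)$, equal to $u$ in $U\cap B_{2r}(z)$, with
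\begin{equation}\label{ext}
\int_{B_{2r}(z)}|E(v)|^2\le C\,\Phi(z,Mr),
\end{equation}
where $C$ and $M\ge2$ depend only on the Lipschitz constant.
\item[(R)] \emph{Elliptic regularity} \cite{ADN,GM}. Weak solutions of $\Div\C(\nabla u+G)=0$ are smooth in the interior and up to a flat piece of boundary on which $u=0$, with local estimates. They are analytic in the interior if $G$ is constant. For $m=1,2$ and $0<\alpha<1$, they are $C^{m,\alpha}$ up to a $C^{m,\alpha}$ boundary arc on which $\C(\nabla u+G)\nu=0$.
\item[(C)] \emph{Campanato's criterion} \cite{GM}. Let $0<\alpha\le1$, and let $f_{s,r}$ be the mean of $f$ on $(s-r,s+r)$. If $\int_{s-r}^{s+r}|f-f_{s,r}|^2\le Cr^{1+2\alpha}$ for $s$ near $s_0$ and small $r$, then $f\in C^{0,\alpha}$ near $s_0$.
\end{itemize}

\subsection{Removing the constraints}

In this subsection and the next we assume that
\begin{equation}\label{slack}
\int_0^\ell\psi_*\,dx<d .
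\end{equation}
This holds in both cases of Theorem~\ref{th:intro}, because $\psi_*<2r_0$ a.e., and $\psi_*=0$ if $k=0$. Since $\psi_*\le h$, it fails only if $h=\psi_*$ a.e.

\begin{lemma}\label{lm:volume}
There is $\Lambda_1>0$ such that $F(h,\s,u)\le F(g,\s,v)+\Lambda_1\bigl||\Om_g|-d\bigr|$ for every admissible $(g,\s,v)$.
\end{lemma}

\begin{proof}
Let $m:=|\Om_g|-d$. We may assume that $F(g,\s,v)\le F(h,\s,u)$, and it suffices to restore the volume $d$ at a cost of at most $\Lambda_1|m|$. If $m<0$, translate the profile, the centers and $v$ upwards by $|m|/\ell$. This costs $W(H_0)|m|$.

If $m>0$, let $t:=m/(m+d-\int_0^\ell\psi_*)$. By \eqref{slack}, $t<1$ and $t\le Cm$. Put
\[
g_t:=(1-t)g+t\psi_*\le g,
\]
and let $\s_t$ have centers $(x_i,(1-t)y_i+tr_0)$. Condition \eqref{adm} is preserved by this convex combination, so $(g_t,\s_t,v)$ is admissible, and $|\Om_{g_t}|=d$. By convexity, $L(g_t)\le L(g)+tL(\psi_*)$. Since $\Om_{g_t}\subset\Om_g$ and $|G_{\s_t}-G_\s|\le Ct$, we also have $\E(g_t,\s_t,v)\le\E(g,\s,v)+Ct$.
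\end{proof}

\begin{lemma}\label{lm:cores}
If $g\in\PP$ and $\hat g:=\max\{g,\psi_\s\}$, then $L(\hat g)\le L(g)+\frac1{r_0}\int_0^\ell(\hat g-g)\,dx$.
\end{lemma}

\begin{proof}
Truncation at $0$ does not increase $L$, and the cores can be treated one after the other. So let $g\ge0$ and $k=1$. Put $\xi:=(x-x_1)/r_0$ and $R:=\{|\xi|<1,\ y<\psi_{z_1}(x)\}$. Replace each maximal open arc of $c_g$ inside $R$ by the arc of $\pa R$ with the same endpoints, which is run clockwise. The result is a monotone curve with profile $\hat g$. For any arc in $\overline R$,
\[
\text{length}\ \ge\ \int\bigl(\sqrt{1-\xi^2}\,dx-\xi\,dy\bigr)=\text{const}+\frac1{r_0}\int y\,dx,
\]
where the constant depends only on the endpoints. Equality holds for clockwise arcs of $\pa R$, whose unit tangent is $(\sqrt{1-\xi^2},-\xi)$. Hence each replacement increases the length by at most $1/r_0$ times the area that it adds. Sum over the arcs and use \eqref{curve}.
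\end{proof}

Together the two lemmas give a comparison principle with no constraint on the competitor.

\begin{proposition}\label{prop:comp}
Let $\Lambda:=\Lambda_1+\gamma/r_0$. If $g\in\PP$ and $v\in H^1_{loc}(U\cup U_g;\R^2)$ is a periodic extension of $u$, then
\begin{equation}\label{comp}
\gamma L(h)\le\gamma L(g)+\int_{\Om_g\setminus\Om_h}W(\nabla v+G)\,dz+\Lambda\int_0^\ell|g-h|\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lm:volume} to $(\hat g,\s,v)$, and then Lemma~\ref{lm:cores}. Since $\psi_\s\le h$, the function $\hat g$ lies between $g$ and $h$. Thus $\Om_{\hat g}\subset\Om_g\cup\Om_h$, and both $|\hat g-h|$ and $\hat g-g$ are at most $|g-h|$.
\end{proof}

\subsection{Regularity}

We begin with the shape of the curve $c$. A parameter $s$ is called \emph{regular} if $c(s)\notin\Sigma_h\cup\Sigma_{h,c}$.

\begin{lemma}\label{lm:geom}
Let $\kappa_0:=\Lambda/\gamma$. The function $y'+\kappa_0x$ is nondecreasing, up to a null set, and $c'$ has one-sided limits $\tau_\pm(s)$ at every $s$. Moreover:
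\begin{itemize}
\item[(a)] at most $\kappa_0\ell/2$ abscissae $a\in[0,\ell)$ carry a cusp or a crack, and for each of them the slope $y'/x'$ tends to $\pm\infty$ as $x\to a^\pm$;
\item[(b)] if $s_0$ is regular, then near $c(s_0)$ the set $U$ is the region on one side of a Lipschitz graph, in suitably rotated coordinates.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\vphi\ge0$ be smooth with period $L(h)$, and let $t>0$. The profile $g$ of the curve $(x,y-t\vphi)$ satisfies $g\le h$. So \eqref{comp} and \eqref{curve} give
\[
\int1\,ds\le\int\sqrt{1-2ty'\vphi'+t^2\vphi'^2}\,ds+\kappa_0t\int\vphi x'\,ds .
\]
Letting $t\to0$ we get $y''+\kappa_0x'\ge0$ in the sense of distributions. Hence $y'$ and $x'=\sqrt{1-y'^2}$ have one-sided limits. All jumps of $y'$ are upward, and their sum over a period is at most $\kappa_0\ell$.

Call $s$ a \emph{tip} if $\tau_\pm(s)=\pm\be_2$. At a tip $y'$ jumps by $2$, so there are at most $\kappa_0\ell/2$ tips in a period. At a tip $y$ has a strict local minimum, so $c(s)=(a,h(a))$ and $h'_\pm(a)=\pm\infty$. Thus $c(s)$ is a cusp or the lower end of a crack. Conversely, $c$ reaches any such point with direction $-\be_2$ and leaves it with direction $\be_2$. By monotonicity, $y'\ge1-\kappa_0(x-a)$ after a tip and $y'\le-1+\kappa_0(a-x)$ before it. This proves (a).

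Since $x'\ge0$ and $y'$ jumps only upwards, $\tau_+=-\tau_-$ happens only at tips. So at a regular $s_0$ the vector $\be:=\tau_+(s_0)+\tau_-(s_0)$ is nonzero, and $c'\cdot\be$ is bounded below by a positive constant near $s_0$. As $c(s_0)$ is visited only once, near this point $\pa U$ is a Lipschitz graph over the direction $\be$. It separates $U$ from $\{y>h^+(x)\}$, which proves (b).
\end{proof}

The oscillation of the tangent is measured by
\[
X(s,r):=\int_{s-r}^{s+r}|c'-m|^2,\qquad m:=\frac{c(s+r)-c(s-r)}{2r}.
\]

\begin{lemma}\label{lm:chord}
Let $s$ be near a regular parameter, let $r$ be small, and let $D$ be the convex hull of $c([s-r,s+r])$. For every $H^1$ extension $v$ of $u$ to $B_{2r}(c(s))$,
\begin{equation}\label{chord1}
X(s,r)\le C\int_D\bigl(1+|E(v)|^2\bigr)\,dz .
\end{equation}
In particular,
\begin{equation}\label{chord2}
X(s,r)\le C\bigl(r^2+\Phi(c(s),Mr)\bigr).
\end{equation}
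\end{lemma}

\begin{proof}
Replace the arc by its chord. The new curve is monotone, and its profile $g$ is such that $U_g$ and $U$ differ only inside $D\subset\overline B_r(c(s))$. Moreover,
\[
X(s,r)=2r(1-|m|^2)\le2\bigl(2r-2r|m|\bigr)\le2\bigl(L(h)-L(g)\bigr).
\]
Now \eqref{comp} gives \eqref{chord1}, and \eqref{ext} gives \eqref{chord2}.
\end{proof}

It remains to show that $\Phi(z,r)$ is small compared with $r$. Above the substrate this follows from the next inequality.

\begin{lemma}\label{lm:weight}
Let $\mathcal S$ be an open sector with vertex $0$. There are $\delta\in(0,1)$ and $C>0$, depending only on its opening, such that
\[
\int|z|^{-1-\delta}|\nabla^2w|^2\,dz\le C\int\Delta w\,\Delta\bigl(|z|^{-1-\delta}w\bigr)\,dz
\]
for all $w\in H^2(\R^2)$ that vanish on $\mathcal S$ and have compact support in $\R^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
Write $z=e^{t+i\theta}$, $0<\theta<2\pi$, with $\theta=0$ the axis of $\mathcal S$, and $w=|z|^{(3+\delta)/2}v(t,\theta)$. Then $v$ vanishes for $\theta$ near $0$ and near $2\pi$. We have $\Delta(|z|^av)=|z|^{a-2}A_av$ with $A_a:=(\pa_t+a)^2+\pa_\theta^2$. The integral on the left is at most $C\|v\|_{H^2}^2$, and the one on the right equals
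\[
Q_\delta(v):=\iint A_{(3+\delta)/2}v\;A_{(1-\delta)/2}v\,dt\,d\theta=Q_0(v)+O(\delta)\|v\|^2_{H^2}.
\]
So it suffices to show that $\|v\|_{H^2}^2\le CQ_0(v)$.

Take the Fourier transform in $t$, and expand in the orthogonal basis $e^{ij\theta}$ of $L^2(0,2\pi)$ with \emph{half-integer} frequencies $j\in\Z+\frac12$. This expansion can be differentiated twice, because $v$ vanishes near both endpoints. The form $Q_0$ has the symbol
\[
\operatorname{Re}\bigl[\bigl((\tfrac32+i\xi)^2-j^2\bigr)\bigl((\tfrac12-i\xi)^2-j^2\bigr)\bigr]
=\xi^4+\bigl(2j^2+\tfrac12\bigr)\xi^2+\bigl(j^2-\tfrac14\bigr)\bigl(j^2-\tfrac94\bigr).
\]
The last product is zero for $|j|\le\frac32$, and is comparable to $j^4$ for all other half-integers. Let $\Pi$ be the projection onto the four modes $|j|\le\frac32$. It follows that
\[
\|v\|^2_{H^2}\le C\bigl(Q_0(v)+\|\Pi v\|_{L^2}^2\bigr),\qquad \|v-\Pi v\|_{L^2}^2\le CQ_0(v).
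\]
Let $J$ be an interval of angles contained in $\mathcal S$. On the four-dimensional span of these modes the norms of $L^2(J)$ and $L^2(0,2\pi)$ are equivalent. Since $v=0$ on $\R\times J$,
\[
\|\Pi v\|^2_{L^2}\le C\|\Pi v\|^2_{L^2(\R\times J)}=C\|v-\Pi v\|^2_{L^2(\R\times J)}\le CQ_0(v).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:decay}
Let $s_0$ be regular and $y(s_0)>0$. There are $\delta\in(0,1)$ and $C>0$ such that $\Phi(z,r)\le Cr^{1+\delta}$ for all $z\in\pa U$ near $z_0:=c(s_0)$ and all small $r$.
\end{proposition}

\begin{proof}
Let $Q\subset\{y>0\}$ be a small rectangle around $z_0$, adapted to the graph of Lemma~\ref{lm:geom}(b), so that $Q\setminus\overline U$ is connected. By \eqref{weak} the symmetric field $S:=\mathbf 1_U\,\C H\in L^2(Q)$ is divergence free in $Q$. Hence it has an Airy function $w\in H^2(Q)$:
\begin{equation}\label{airy}
S_{11}=w_{yy},\qquad S_{12}=-w_{xy},\qquad S_{22}=w_{xx}.
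\end{equation}
After subtracting an affine function, $w=0$ in $Q\setminus U$. In $Q\cap U$ we have
\[
\Delta w=2(\lambda+\mu)(\Div u+\tr G),\qquad(2\mu+\lambda)\Delta\Div u=-\Div\Div\C G,
\]
so $f:=\Delta^2w$ is bounded there.

Fix $\zeta\in C_c^\infty(Q)$ equal to $1$ near $z_0$. Let $\mathbf n$ be the second axis of the rotated coordinates, pointing out of $U$, and put $p:=z+r\mathbf n$ and $\omega:=|\cdot-p|^{-1-\delta}$. Then $\zeta w$ vanishes near $p$ and on a sector of fixed opening with vertex $p$. By Lemma~\ref{lm:weight},
\[
\frac1C\int\omega|\nabla^2(\zeta w)|^2\le\int\Delta(\zeta w)\,\Delta(\omega\zeta w)
\le\int\Delta w\,\Delta(\omega\zeta^2w)+C=\int_{Q\cap U}f\omega\zeta^2w+C .
\]
The second inequality holds because the two integrands agree in a fixed neighborhood of $z_0$, outside which $\omega$ is bounded in $C^2$ uniformly in $p$. The equality holds because $\omega\zeta^2w$ vanishes outside the Lipschitz domain $Q\cap U$, and so belongs to $H_0^2(Q\cap U)$. The right-hand side is bounded uniformly in $p$, since $f$ and $w$ are bounded and $\delta<1$. Finally, on $U\cap B_r(z)$ we have $\omega\ge(2r)^{-1-\delta}$ and $|E(u)|\le C(1+|\nabla^2w|)$.
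\end{proof}

On the substrate a weaker statement is enough.

\begin{proposition}\label{prop:contact}
Let $s_0$ be regular and $z_0:=c(s_0)=(x_0,0)$. Then $\liminf_{r\to0}\Phi(z_0,r)/r=0$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} (The strain along the substrate) For small $t>0$ the translate $u_t:=u(\cdot-t\be_2)$ belongs to $V_h$, and $\nabla u_t+G=H(\cdot-t\be_2)+O(t)$ uniformly. Since $H=H_0$ for $y<0$, this gives $\E(h,\s,u_t)\le\E(h,\s,u)+Ct$. Using that $u_t=0$ for $y<t$, and then \eqref{weak}, we get
\[
\int_{\Om_h\cap\{y<t\}}W(\nabla u)\le\int_{\Om_h}W(\nabla u_t-\nabla u)=\E(h,\s,u_t)-\E(h,\s,u)\le Ct .
\]
Where $h(x)>0$, the function $u$ is smooth from above up to $(x,0)$, and $\pa_xu(x,0)=0$. Dividing by $t$ and applying Fatou's lemma, we obtain
\begin{equation}\label{rellich}
\int_{(0,\ell)\cap\{h>0\}}|\pa_yu(x,0+)|^2\,dx<\infty .
\end{equation}

\noindent{\bf Step 2.} (Rescaling) Write $\Phi(r):=\Phi(z_0,r)$, and suppose that $r\le C\Phi(r)$ for all small $r$. There are $r_n\to0$ with $\Phi(Mr_n)\le M^2\Phi(r_n)$, since otherwise iteration would give $\Phi(r)=O(r^2)$. Let $v_n$ be the extension of $u$ to $B_{2r_n}(z_0)$ given by \eqref{ext}, and set
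\[
u_n(z):=\Phi(r_n)^{-1/2}\,v_n(z_0+r_nz),\qquad z\in B_2:=B_2(0).
\]
The strains $E(u_n)$ are bounded in $L^2(B_2)$, and $u_n=0$ for $y<0$. By Korn's inequality a subsequence converges to some $u_\infty$, weakly in $H^1(B_2)$ and strongly in $L^2(B_2)$.

The rescaled curves converge to the rays with directions $\tau_+(s_0)$ and $-\tau_-(s_0)$. So the rescaled films $D_n\subset B_2$ converge to the union $D_\infty$ of at most two open sectors, each having one side on the $x$-axis. Since $h(x_0)=0$, no core meets the line $x=x_0$, and $G=H_0$ near $z_0$. Thus $\Div\C E(u_n)=0$ in $D_n$, and by (R) the convergence is smooth in each sector up to its open horizontal side. For a compact interval $J$ in that side, \eqref{rellich} yields
\[
\int_J|\pa_yu_n(x,0+)|^2\,dx=\frac{r_n}{\Phi(r_n)}\int_{x_0+r_nJ}|\pa_yu(x,0+)|^2\,dx\to0 .
\]
Hence $u_\infty$ and $\nabla u_\infty$ vanish on that side, and $u_\infty$ solves the Lam\'e system across it. As $u_\infty=0$ for $y<0$, analyticity gives $u_\infty=0$ in $D_\infty$. Consequently $\int_{D_n}|u_n|^2\to0$.

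Now test \eqref{weak} with $\zeta^2u$, where $\zeta$ is a cut-off function between $B_{r_n}(z_0)$ and $B_{2r_n}(z_0)$. This gives $\Phi(r_n)\le Cr_n^{-2}\int_{U\cap B_{2r_n}(z_0)}|u|^2+Cr_n^2$, that is,
\[
1\le C\int_{D_n}|u_n|^2+\frac{Cr_n^2}{\Phi(r_n)} .
\]
The right-hand side tends to $0$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Regularity]\label{th:reg}
Let $(h,\s,u)$ be a solution of \eqref{min} that satisfies \eqref{slack}, as every solution does in the cases of Theorem~\ref{th:intro}. Then:
\begin{itemize}
\item[(i)] only finitely many abscissae in $[0,\ell)$ carry a cusp or a vertical crack;
\item[(ii)] $\Gamma_h$ is of class $C^1$ away from $\Sigma_h\cup\Sigma_{h,c}$, and $h'(x)\to\pm\infty$ as $x\to a^\pm$ for each abscissa $a$ as in {\rm(i)};
\item[(iii)] $\Gamma_h\cap\{y>0\}$ is locally of class $C^{1,1}$ away from $\Sigma_h\cup\Sigma_{h,c}$;
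\item[(iv)] every open arc of $\Gamma_h\cap\{y>0\}$ that lies over continuity points of $h$, and avoids the cusps and the closed cores, is analytic.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (i) and the second half of (ii) are Lemma~\ref{lm:geom}(a). In particular the regular parameters form an open set. Let $s_0$ be regular and $z_0=(x_0,y_0):=c(s_0)$.

\smallskip
\noindent{\bf Step 1.} ($C^{1,1}$-regularity) Let $y_0>0$. By \eqref{chord2} and Proposition~\ref{prop:decay}, $X(s,r)\le Cr^{1+\delta}$ for $s$ near $s_0$. By (C), $c\in C^{1,\alpha}$ near $s_0$, with $\alpha:=\delta/2$. By (R), $u$ is $C^{1,\alpha}$ up to the boundary near $z_0$, and so it has a $C^1$ extension $v$ there. With this extension, \eqref{chord1} reads $X\le C|D|$. The arc stays within distance $\int|c'-m|\le(2rX)^{1/2}$ of its chord, so $|D|\le Cr(rX)^{1/2}$. Therefore $X(s,r)\le Cr^3$, and (C) gives (iii).

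\smallskip
\noindent{\bf Step 2.} ($C^1$-regularity) Let $y_0=0$. As $r\to0$ we have $X(s_0,r)/r\to\frac12|\tau_+(s_0)-\tau_-(s_0)|^2$. By \eqref{chord2} and Proposition~\ref{prop:contact}, this limit is zero. Together with Step 1, this shows that $c'$ has no jump at any regular parameter, and (ii) follows.

\smallskip
\noindent{\bf Step 3.} (The Euler--Lagrange equation) Let $z_0$ lie on an arc as in (iv), and let $I$ be a small interval around $s_0$. Then $x$ is strictly increasing on $I$. Since $h\ge\psi_\s$ is continuous at $x_0$ and $z_0$ lies on no closed core, $c(I)$ is at positive distance from $U_{\psi_\s}$. Take $\vphi\in C_c^\infty(I)$ with $\int\vphi x'\,ds=0$. For small $t$ of either sign, the profile of $(x,y+t\vphi)$ has volume $d$ and is admissible together with $\s$ and the extension $v$ of Step 1. The first variation gives $\int(\gamma y'\vphi'+W(H\circ c)\,\vphi x')\,ds=0$. Hence, for some constant $\Lambda_0$,
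\[
y''=\kappa x'\quad\text{in }I,\qquad \kappa:=\bigl(W(H\circ c)-\Lambda_0\bigr)/\gamma\in C^{0,\alpha}(I).
\]
Write $c'=(\cos\theta,\sin\theta)$, with $\theta$ Lipschitz and $|\theta|\le\frac\pi2$. Then $\theta'=\kappa$ a.e.\ where $|\theta|<\frac\pi2$, and $\theta'=0$ a.e.\ elsewhere. Suppose that $|\theta(s)|=\frac\pi2$ and $\kappa(s)\ne0$. Then $\theta$ is monotone near $s$ and extremal at $s$, so it is constant on one side of $s$. This is impossible, as $x$ is strictly increasing. Therefore $\theta'=\kappa$ throughout $I$, and $c\in C^{2,\alpha}(I)$. By (R), the Airy function $w$ of \eqref{airy} is $C^3$ up to the boundary near $z_0$. It is biharmonic in $U$ near $z_0$, because $H$ is a gradient there.

\smallskip
\noindent{\bf Step 4.} (Analyticity) We use complex notation and put $\tau:=e^{i\theta}$. On $\Gamma_h$ we have $w_z=0$. Differentiating along the curve gives $\Delta w=4w_{z\bar z}=-4\tau^2w_{zz}$. Since the traction vanishes, the stress on $\Gamma_h$ is $\Delta w\;c'\otimes c'$, and by isotropy $W(H)$ is a constant multiple of $(\Delta w)^2$. The functions $a:=w_{zz\bar z}$ and $b:=w_{zz}-\bar za$ are holomorphic in $U$ near $z_0$ and continuous up to $\Gamma_h$. As $dz=\tau\,ds$ and $\theta'=\kappa$, the pair $(P,T)=(\bar z,\tau)$ satisfies along $\Gamma_h$
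\begin{equation}\label{ode}
\frac{dP}{dz}=T^{-2},\qquad\frac{dT}{dz}=i\bigl(c_1T^4(a(z)P+b(z))^2-c_2\bigr)
\end{equation}
for some real constants $c_1,c_2$.

Let $N$ be the intersection of $U$ with a small rectangle around $z_0$, adapted to $\Gamma_h$. Solve \eqref{ode} with the initial value $(\bar z_0,\tau_0)$ at $z_0$, where $\tau_0:=\tau(s_0)$, by Picard iteration in the space of functions holomorphic in $N$ and continuous on $\overline N$. The iteration is a contraction, because $N$ is simply connected and its points are joined to $z_0$ by short paths. The solution is $C^1$ on $\overline N$, and uniqueness for \eqref{ode} along the curve gives $P=\bar z$ on $\Gamma_h\cap\overline N$. Hence the holomorphic functions
\[
f_1:=\tfrac12(\bar\tau_0z+\tau_0P),\qquad f_2:=\tfrac1{2i}(\bar\tau_0z-\tau_0P)
\]
agree on $\Gamma_h$ with the rotated coordinates $\operatorname{Re}(\bar\tau_0z)$ and $\operatorname{Im}(\bar\tau_0z)$. Since $f_1'(z_0)=\bar\tau_0\neq0$, the function $f_1$ maps a one-sided neighborhood of $z_0$ conformally onto a one-sided neighborhood of a real interval. On that interval $f_2\circ f_1^{-1}$ is real, hence analytic by Schwarz reflection. Its graph in the rotated coordinates is $\Gamma_h$, and (iv) is proved.
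\end{proof}

\begin{remark}\label{rm:sharp}
Assumption \eqref{slack} cannot be dropped. Let $k=1$ and $d=(2+\frac\pi2)r_0^2$. By \eqref{adm} and lower semicontinuity, the only admissible profiles of volume $d$ are the functions $\psi_{(x_1,r_0)}$. They meet the substrate at a right angle, at two points that are neither cusps nor on cracks. So (ii) is false for this value of $d$.
\end{remark}

\subsection{The position of the dislocations}

\begin{proof}[Proof of Theorem~\ref{th:bottom}]
Assume $\gamma\ge e_0^2\ge1$. Below, constants do not depend on $e_0$, $\gamma$ or the centers. Note that $|G-H_0|\le C$ and
\[
\C H_0=Ye_0\,\be_1\otimes\be_1,\qquad Y:=\frac{4\mu(\mu+\lambda)}{2\mu+\lambda}>0 .
\]
Comparison with the flat film, with $u=0$ and all centers at height $r_0$, gives $L(h)\le\ell+Ce_0^2/\gamma$. Since $L(h)^2\ge\ell^2+(\osc h)^2$, we get $\osc h\le C(e_0^2/\gamma)^{1/2}$. Taking $\vphi=u$ in \eqref{weak},
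\[
\int_{\Om_h}\C E(u):E(u)=-Ye_0\int_{\Om_h}\pa_xu_1-\int_{\Om_h}\C(G-H_0):E(u).
\]
By periodicity $\pa_xu_1$ has zero integral over $\Om_h\cap\{y<\inf h\}$, and the rest of $\Om_h$ has area at most $\ell\osc h$. Hence $\|E(u)\|_{L^2(\Om_h)}\le C(1+|e_0|\sqrt{\osc h})$, and so
\[
\|\C H-\C H_0\|_{L^2(\Om_h)}\le C|e_0|\varepsilon,\qquad\varepsilon:=|e_0|^{-1}+(e_0^2/\gamma)^{1/4}.
\]
The derivative of $G_\s$ with respect to $y_j$ is the periodic extension of $\varrho_{r_0}(\cdot-z_j)\,\bu_j\otimes\be_1$. With $h$ and $u$ fixed we therefore have
\[
\frac{\pa\E}{\pa y_j}=\int\varrho_{r_0}(z-z_j)\,\C H:(\bu_j\otimes\be_1)\,dz\ge|e_0|\bigl(Y|\bu_j\cdot\be_1|-C\varepsilon\bigr),
\]
which is positive if $C_0$ is large. If $y_j>r_0$, then lowering $z_j$ slightly preserves \eqref{adm} and decreases the energy. Thus $y_j=r_0$.
\end{proof}

\end{document}
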